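\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\dom}{\mathbf{d}}
\newcommand{\ran}{\mathbf{r}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\sW}{\mathsf{W}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Alt}{Alt}

\begin{document}

\title[Non-commutative Stone duality for groups]{Non-commutative Stone duality for groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lawson's non-commutative Stone duality matches Hausdorff Boolean groupoids with Boolean inverse $\wedge$-semigroups. We prove that the semigroup, with its order, meets and joins, can be replaced by a group. Boolean groupoids, Hausdorff or not, are dual to the perfect groups that carry a finitely supported action of the finitary symmetric group satisfying three axioms. Every equivariant homomorphism is allowed. The description of the homomorphisms remains true for the symmetric group of finite degree $n$ exactly when $n\geq 5$. The description of the groups remains true, modulo centres and under a generation hypothesis, when $n\geq 42$. We also show that, for a groupoid with compact space of identities and at least five points in each orbit, a single subgroup of order $60$ decides whether a homomorphism from its alternating full group comes from a morphism of groupoids.
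\end{abstract}
\maketitle

\section{Introduction}

Lawson \cite{Law} extended Stone duality to a duality between Boolean inverse $\wedge$-semigroups and Hausdorff Boolean groupoids, and found the Thompson--Higman groups among the groups of units of these semigroups. Three kinds of structure
\begin{center}
inverse semigroups, topological groupoids, groups
\end{center}
thus appear in his theory, but only two take part in the duality. The duality has since been extended to non-Hausdorff groupoids \cite{LL,Survey}, to groupoids that are not zero-dimensional \cite{BS}, and to categories, semicategories and wider classes of morphisms \cite{KL,CG,BJK}. In each extension, the algebraic side comes with an ordered set that stands for open sets of identities. Our aim is to dispense with this order: we prove that the duality already holds with groups on the algebraic side. There are three main theorems, which we state after giving the definitions they need.

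In an inverse semigroup or a groupoid we write $\dom(s)=s^{-1}s$ and $\ran(s)=ss^{-1}$. An inverse semigroup with zero is {\em Boolean} if finite compatible joins exist, multiplication distributes over them, and the idempotents form a generalized Boolean algebra. Meets are not assumed. A homomorphism is {\em additive} if it preserves zero and finite compatible joins. The symmetric inverse monoid on a set $Z$ is denoted by $I(Z)$, and we identify its idempotents with subsets of $Z$.

A {\em Boolean groupoid} is an \'etale groupoid $G$ whose space of identities $G_o$ is Hausdorff and has a basis of compact-open sets. Its compact-open bisections form a semigroup $\sB(G)$. Our starting point is the following result. Part (2) is the Duality Theorem of \cite{Law}. For part (1), which is the part we use, see \cite{LL,Survey}.

\begin{theorem}[Non-commutative Stone duality]\label{stone}\mbox{}
\begin{enumerate}
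\item Up to isomorphism, the Boolean inverse semigroups are the semigroups $\sB(G)$ with $G$ a Boolean groupoid.
\item $\sB$ is a duality from Hausdorff Boolean groupoids, with proper continuous covering functors, to Boolean inverse $\wedge$-semigroups, with the additive $\wedge$-homomorphisms that pull ultrafilters back to ultrafilters.
\end{enumerate}
\end{theorem}

We need more morphisms than covering functors. A {\em morphism} $H\to G$ of Boolean groupoids consists of a proper continuous map $p$ from an open subset of $H_o$ to $G_o$, together with a continuous left action $(g,h)\mapsto g\cdot h$ of $G$, defined when $\dom(g)=p(\ran(h))$, that commutes with right multiplication in $H$. Morphisms are composed by the rule $g\cdot(h\cdot k)=(g\cdot h)\cdot k$. They are a partially defined form of the actors of \cite{BuS,MZ}, and they correspond to the additive homomorphisms $\sB(G)\to\sB(H)$ (Lemma~\ref{actors}). A proper continuous covering functor gives a morphism, by letting $g$ act through its lifts.

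The {\em full group} $\sF(G)$ consists of the bisections $s\cup(G_o\setminus U)$, where $s\in\sB(G)$ and $\dom(s)=\ran(s)=U$. When $G_o$ is compact, it is the group of units of $\sB(G)$. Following Nekrashevych \cite{Nek}, a {\em multisection of degree $k$} is a family $m=(m_{ij})_{1\leq i,j\leq k}$ in $\sB(G)$ such that $m_{ij}m_{jl}=m_{il}$ and the idempotents $m_{ii}$ are pairwise disjoint. The union of the $m_{ii}$ is its {\em domain}. A permutation $\sigma$ of the indices gives an element $m(\sigma)\in\sF(G)$, namely $\bigcup_i m_{\sigma i,i}$ extended by identities. The {\em alternating full group} $\sA(G)$ is the normal subgroup generated by the {\em $3$-cycles} $m((1\,2\,3))$, where $m$ has degree $3$. An additive homomorphism induces homomorphisms of both kinds of group.

Let $1\leq n\leq\infty$. Put $[n]=\{1,\ldots,n\}$, with $[\infty]$ the set of positive integers. Let $\Sigma_n$ be the group of finitary permutations of $[n]$, and $\Alt_n$ its alternating subgroup. For another set $K$ we write $\Sigma(K)$ and $\Alt(K)$. Let $G_n$ be the product of $G$ with the discrete pair groupoid $[n]\times[n]$, and put
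$$\sF_n(G)=\sF(G_n),\qquad \sA_n(G)=\sA(G_n).$$
The elements of these groups are invertible rook matrices over $\sB(G)$, and $\Sigma_n$ acts on them by permuting the indices.

We now describe the algebraic side of our duality. A {\em supported group of degree $n$} is a group $\Gamma$ with an action $g\mapsto{}^{\sigma}g$ of $\Sigma_n$ by automorphisms, and a function $\supp$ from $\Gamma$ to the finite subsets of $[n]$, such that:
\begin{itemize}
\item $\supp(gh^{-1})\subseteq\supp g\cup\supp h$, and $\supp g=\emptyset$ if and only if $g=1$;
\item $\supp({}^{\sigma}g)=\sigma(\supp g)$, and ${}^{\sigma}g=g$ whenever $\sigma$ fixes $\supp g$ pointwise.
\end{itemize}
A {\em projection} of $\Gamma$ is a homomorphism $e\colon\Alt_n\to\Gamma$ such that ${}^{\sigma}e(\tau)=e(\sigma\tau\sigma^{-1})$ for all $\sigma\in\Sigma_n$, and $\supp e(\tau)$ contains only points moved by $\tau$.

\begin{remark}
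In infinite degree the support function is not extra structure. It exists precisely when $1$ is the only invariant element and each $g$ is fixed by the pointwise stabilizer of some finite set. Such finite sets are closed under intersection, and $\supp g$ is necessarily the least of them. This is the usual notion of support for nominal sets \cite{Pitts}. The support condition on projections is then automatic.
\end{remark}

A {\em rook group} is a supported group that satisfies the following axioms.
\begin{enumerate}
\item[(R1)] Elements with disjoint supports commute.
\item[(R2)] If $g$ is fixed by a permutation $\sigma$ of order $3$, and $c,c'$ are cycles of $\sigma$, possibly equal, then $c'$ fixes $g\,({}^{c}g)^{-1}$.
\item[(R3)] For each $g$ there is a projection $e$ such that ${}^{\tau}g=e(\tau)\,g\,e(\tau)^{-1}$ for all $\tau\in\Alt_n$.
\end{enumerate}
Axiom (R2) does the work that commuting idempotents do in an inverse semigroup, and (R3) provides local units. Here is our first main theorem.\\

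\noindent{\bf Duality Theorem for Groups}
{\em
\begin{enumerate}
\item $\sA_\infty$ is a duality from the category of Boolean groupoids and their morphisms to the category of perfect rook groups of infinite degree and all equivariant homomorphisms.
\item Let $n$ be finite. The contravariant functor $\sA_n$, from Boolean groupoids to groups with a $\Sigma_n$-action and equivariant homomorphisms, is full and faithful if and only if $n\geq5$.
\end{enumerate}}
\medskip

The groupoids and functors of Theorem~\ref{stone}(2) form a subcategory of the geometric side. In Section~3 we identify, in group-theoretic terms, the groups that correspond to Hausdorff groupoids.

The other two main theorems deal separately with objects and with arrows, and each says more than the duality requires. For sets $Z$ and $K$, call the subsets $Z\times\{k\}$ of $Z\times K$ {\em sheets}. Let $\sW(Z,K)$ be the group of permutations of $Z\times K$ that fix all but finitely many sheets pointwise. The group $\Sigma(K)$ permutes the sheets and so acts on $\sW(Z,K)$ by conjugation. The support of a permutation is the set of indices of the sheets that it does not fix pointwise.\\

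\noindent{\bf Recognition Theorem} {\em Let $\Gamma$ be a supported group of degree $n$.
\begin{enumerate}
\item Let $n=\infty$. Then $\Gamma$ satisfies {\rm (R1)} and {\rm (R2)} if and only if it embeds equivariantly in $\sW(Z,[\infty])$ for some set $Z$.
\item Let $n=\infty$. Then $\Gamma$ is a rook group if and only if, up to equivariant isomorphism,
$$\sA_\infty(G)\leq\Gamma\leq\sF_\infty(G)$$
for some Boolean groupoid $G$. In that case $[\Gamma,\Gamma]=\sA_\infty(G)$, and $G$ is unique up to isomorphism.
\item Let $42\leq n<\infty$. Each $\sA_n(G)$ is a perfect rook group generated by elements whose supports have at most three points. Conversely, if $\Gamma$ has these properties, then there is a Boolean groupoid $G$ such that $\Gamma$ and $\sA_n(G)$ are equivariantly isomorphic modulo their centres.
\end{enumerate}}
\medskip

The last theorem involves neither matrices nor operators. A {\em frame} is a multisection of degree $5$, and we use the same word for the associated homomorphism $\Alt_5\to\sA(G)$. A set $\mathcal M$ of frames is {\em sufficient} if any two orbits of $G$, possibly equal, both meet the domain of one member of $\mathcal M$. Such sets exist exactly when every orbit has at least five points. If in addition $G_o$ is compact, there is one consisting of a single frame (Lemma~\ref{generation}). An action of $\Alt_5$ is {\em natural} if each of its orbits has one or five points.\\

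\noindent{\bf Extension Theorem} {\em Let $G$ and $H$ be Boolean groupoids, let $\mathcal M$ be a sufficient set of frames of $G$, and let $\varphi\colon\sA(G)\to\sF(H)$ be a homomorphism. The following are equivalent.
\begin{enumerate}
\item $\varphi$ is induced by an additive homomorphism $\theta\colon\sB(G)\to\sB(H)$.
\item $\varphi m$ is a frame for each $m\in\mathcal M$.
\item For each $m\in\mathcal M$, left multiplication through $\varphi m$ is a natural action of $\Alt_5$ on the set $H$.
\end{enumerate}
The homomorphism $\theta$ is unique.}\\

We now compare these results with earlier work on full groups. By theorems of Rubin \cite{Rubin} and Matui \cite{Matui}, a minimal effective groupoid over the Cantor set is determined by its full group; see also \cite{Nek}. Those theorems need no operators, but they concern isomorphisms only and do not say which groups occur. Gardella and Tanner \cite{GT} characterize the full groups of minimal purely infinite groupoids among groups of homeomorphisms of the Cantor set. There the space is given, whereas in the Recognition Theorem it has to be constructed.

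The nearest relative of our Extension Theorem is Matte Bon's theorem of the same name \cite{MB}. For a minimal groupoid of germs over a Cantor space, he shows that a non-trivial homomorphism from $\sA(G)$ to the full group of a groupoid of germs either is injective on germs at some point or extends to the pseudogroup of a symmetric power of $G$. We treat only the homomorphisms that extend to $G$ itself, but we detect them on finite subgroups and assume neither minimality nor effectiveness.

The three theorems are proved in Section~2. Section~3 contains some consequences, and Section~4 contains examples.

\section{Proofs of the main theorems}

We begin with the Extension Theorem, since the other two depend on it. We repeatedly use the fact that left multiplication is an injective additive homomorphism $\sB(H)\to I(H)$, and likewise embeds $\sF(H)$ in the permutations of $H$.

\subsection{The Extension Theorem}

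In this subsection $A=\Alt_5$, and $A^{(k)}$ is the stabilizer of $k$. A non-trivial orbit of a natural action has a unique enumeration $z=(z_1,\ldots,z_5)$ with $\sigma z_i=z_{\sigma i}$. We call such a tuple a {\em block}.

\begin{lemma}\label{five}\mbox{}
\begin{enumerate}
\item Let $\alpha,\beta$ be commuting actions of $A$ on a set such that $\sigma\mapsto\alpha(\sigma)\beta(\sigma)$ is natural. Then each point is fixed by $\alpha(A)$ or by $\beta(A)$. In particular, $\alpha$ and $\beta$ are natural.
\item If two actions of $A$ agree on $A^{(k)}$ and one is natural, then so is the other.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $D\leq A\times A$ be the stabilizer of a point and $O$ its orbit. Then $D$ contains the diagonal copy of some $A^{(k)}$. If both coordinate images of $D$ were $A^{(k)}$, then $O$ would map equivariantly onto $[5]\times[5]$, where the diagonal has an orbit of length $20$. So, as $A^{(k)}$ is maximal, we may assume that the first coordinate image is $A$.

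Now $D\cap(A\times1)$ is normal in $A\times 1$, and it suffices to show that it is non-trivial. If it were trivial, $D$ would be the graph of an automorphism of $A$ fixing $A^{(k)}$ pointwise, hence of the identity. The diagonal would then act on $O$ as $A$ acts on itself by conjugation, and that action is not natural.

(2) Every point is fixed by a $3$-cycle in $A^{(k)}$. Hence a point stabilizer of the second action contains, for each $i$, a $3$-cycle fixing $i$. It therefore contains two $3$-cycles with different supports, and these generate a subgroup of index $1$ or $5$.
\end{proof}

If $m$ is a multisection and $U\subseteq m_{11}$ is compact-open, the {\em restriction} $m|U$ has entries $m_{i1}Um_{1j}$. A finite partition of $m_{11}$ into compact-open sets expresses the homomorphism $m$ as a product of commuting restrictions.

A {\em pentad} is a family $\xi=(\xi_{ij})_{1\leq i,j\leq5}$ of arrows with $\xi_{ij}\xi_{jl}=\xi_{il}$ and with the five identities $\xi_{ii}$ distinct. We write $\xi\in m$ if $\xi_{ij}\in m_{ij}$ for all $i,j$. Two pentads, or two frames, {\em agree on} $J\subseteq[5]$ if their entries indexed by $J\times J$ coincide. Pentads that agree on four indices are {\em adjacent}. Pentads and frames can be {\em relabelled} by permuting the indices.

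\begin{lemma}\label{pentads}\mbox{}
\begin{enumerate}
\item Every pentad lies in a frame.
\item If $\xi\in m$ and $\xi'\in m'$ agree on $J\neq\emptyset$, then $m$ and $m'$ have restrictions that contain $\xi$ and $\xi'$ respectively and agree on $J$.
\item Let $J=\{1\}$ or $J=\{1,2\}$. Two pentads that agree on $J$ are joined by a finite sequence of adjacencies and relabellings that leave the indices in $J$ untouched.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Choose $b_i\in\sB(G)$ containing $\xi_{i1}$. Since $G_o$ is Hausdorff, $\xi_{11}$ has a compact-open neighbourhood $U\subseteq\bigcap_i\dom(b_i)$ for which the sets $\ran(b_iU)$ are disjoint. Put $m_{ij}=b_iUb_j^{-1}$.

(2) Fix $j\in J$. Restrict both frames so that their $(j,j)$ entry is the same compact-open neighbourhood of $\xi_{jj}$ inside the open set $\bigcap_{i\in J}\dom(m_{ij}\cap m'_{ij})$.

(3) A pentad with $\xi_{11}=x$ amounts to the list $(\xi_{11},\ldots,\xi_{51})$ of arrows with domain $x$ and distinct ranges. Changing one arrow other than the first gives an adjacent pentad. Suppose that an arrow $g$ of the target list is missing from the current list. Substitute $g$ for the arrow with the same range if there is one, and otherwise for any arrow that is not in the target list. No common arrow is lost and one is gained. After finitely many steps the lists differ only in their order.
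\end{proof}

\begin{lemma}\label{generation}
Suppose that every orbit of $G$ has at least five points.
\begin{enumerate}
\item $\sA(G)$ is generated by the images of frames, and so is perfect.
\item Every element of $\sB(G)$ is a finite disjoint union of products of two entries of frames.
\item The set of all frames is sufficient. If $G_o$ is compact, some frame meets every orbit.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) By the construction in Lemma~\ref{pentads}(1) and compactness, a multisection of degree $3$ splits into finitely many restrictions, each of which extends to a frame; compare \cite{Nek}.

(2) Call an arrow a {\em loop} if its domain and range coincide. Every arrow is a product of two arrows that are not loops, and each of these lies in a pentad. So the products in question cover $G$. They are closed under passing to compact-open subsets, and the claim follows by compactness.

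(3) Given frames $m$ and $m'$, restrict $m'$ to those of its pentads that avoid the domain of $m$. The union of this restriction with $m$ is a frame that meets every orbit met by $m$ or $m'$. Both claims follow, the second because finitely many domains of frames cover $G_o$.
\end{proof}

The heart of the Extension Theorem is a statement about actions on sets.

\begin{proposition}\label{actions}
Let $\sA(G)$ act on a set $Z$, and suppose that each member of a sufficient set $\mathcal M$ of frames acts naturally. Then the action is induced by a unique additive homomorphism $\theta\colon\sB(G)\to I(Z)$.
\end{proposition}
\begin{proof}
We construct an action of the groupoid $G$ on a subset of $Z$ in four steps.

\begin{center}{\bf Step 1}\end{center}

Call a frame {\em good} if it acts naturally, and a pentad good if it lies in a good frame. Restrictions of good frames are good by Lemma~\ref{five}(1). A pentad adjacent to a good one is good by Lemmas~\ref{pentads}(2) and~\ref{five}(2), and relabelling also preserves goodness.

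Let $x\in G_o$. Its orbit carries a good pentad. After at most one adjacency and one relabelling we obtain a good pentad with $\xi_{11}=x$. By Lemma~\ref{pentads}(3), all pentads are good. By compactness every frame splits into good restrictions, so the good frames generate $\sA(G)$.

Say that a tuple $z$ {\em lies over} a pentad $\xi$ if it is a block of every good frame containing $\xi$. By Lemma~\ref{five}(1), when a good frame is split into two restrictions, its set of blocks is the disjoint union of theirs. In view of Lemma~\ref{pentads}(2), it is therefore enough to test the condition on those restrictions of one good frame that contain $\xi$. Moreover, if $z$ is a block of a good frame $m$, the sets $U$ for which $z$ is a block of $m|U$ form an ultrafilter of compact-open subsets of $m_{11}$. This ultrafilter converges, so $z$ lies over a pentad of $m$.

\begin{center}{\bf Step 2}\end{center}

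Let $z$ lie over $\xi$, and let $\xi'$ agree with $\xi$ away from the index $k$. We claim that some $z'$ lies over $\xi'$ and has $z_i'=z_i$ for $i\neq k$. Choose good frames $m\ni\xi$ and $m'\ni\xi'$ that agree away from $k$, so that they coincide on $A^{(k)}$. The points $z_i$ with $i\neq k$ form a non-trivial orbit of this group, and so belong to a block $z'$ of $m'$. Comparing stabilizers in $A^{(k)}$ gives $z_i'=z_i$. The same argument applies to corresponding restrictions of $m$ and $m'$ containing $\xi$ and $\xi'$. Thus $z'$ lies over $\xi'$.

Say that $w\in Z$ lies over $x\in G_o$ if $w=z_1$ for some $z$ lying over a pentad with $\xi_{11}=x$. In that case, the claim and Lemma~\ref{pentads}(3) show that over {\em every} pentad with $\xi_{11}=x$ there lies a tuple $z$ with $z_1=w$. This tuple is unique, being a block. The case $J=\{1,2\}$ of the same lemma shows that $z_2$ depends only on $w$ and $\xi_{21}$. We write $z_2=\xi_{21}\cdot w$.

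This defines $g\cdot w$ whenever $g$ is not a loop and $w$ lies over $\dom(g)$. By relabelling, if $z$ lies over $\xi$ then $z_i$ lies over $\xi_{ii}$, and $z_i=\xi_{ij}\cdot z_j$ for $i\neq j$. Consequently
\begin{equation}\label{partial}
h^{-1}\cdot(h\cdot w)=w,\qquad g\cdot(h\cdot w)=(gh)\cdot w,
\end{equation}
where $h$ is not a loop and, in the second equation, $\dom(h),\ran(h),\ran(g)$ are distinct.

\begin{center}{\bf Step 3}\end{center}

We show that $w$ cannot lie over two distinct identities $x$ and $y$. If they are in the same orbit, take a good frame containing a pentad with $\xi_{11}=x$ and $\xi_{22}=y$. The stabilizer of $w$ would be both $A^{(1)}$ and $A^{(2)}$.

Suppose that they are in different orbits. Some $m\in\mathcal M$ contains a pentad in each of the two orbits. Changing these pentads in at most one index each, say $k$ and $k'$, gives pentads through $x$ and through $y$. By Lemma~\ref{pentads}, the new pentads lie in good frames $u$ and $u'$ with disjoint domains, where $u$ agrees with some $m|U$ away from $k$, and $u'$ agrees with some $m|U'$ away from $k'$, and $U\cap U'=\emptyset$.

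The groups $u(A)$ and $u'(A)$ commute, and both move $w$. Applying to $w$ a suitable element of each, we reach a point moved both by $u(A^{(k)})$ and by $u'(A^{(k')})$. This point is moved by both $m|U$ and $m|U'$, contrary to Lemma~\ref{five}(1).

We may therefore write $p(w)$ for the identity over which $w$ lies, when there is one.

\begin{center}{\bf Step 4}\end{center}

Let $g$ be any arrow with $\dom(g)=p(w)$. Choose an arrow $k$ with $\dom(k)=\dom(g)$ and $\ran(k)\notin\{\dom(g),\ran(g)\}$, and put
$$g\cdot w=(gk^{-1})\cdot(k\cdot w).$$
By \eqref{partial}, this agrees with the earlier definition when $g$ is not a loop. If $g$ is a loop and $k,k'$ are two choices with different ranges, then
$$(gk^{-1})\cdot(k\cdot w)=(gk'^{-1})\cdot\bigl((k'k^{-1})\cdot(k\cdot w)\bigr)=(gk'^{-1})\cdot(k'\cdot w).$$
Two choices with the same range can be compared with a third. So the definition is unambiguous, and identities act trivially.

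Given composable $g,h$, choose $k$ with domain $\dom(h)$ and range outside $\{\dom(h),\ran(h),\ran(g)\}$. Then $(kh^{-1})\cdot(h\cdot w)=k\cdot w$, whence
$$g\cdot(h\cdot w)=(ghk^{-1})\cdot(k\cdot w)=(gh)\cdot w.$$
Thus $G$ acts on the domain of $p$.

For $s\in\sB(G)$, let $\theta(s)$ send $w$ to $g\cdot w$ whenever $g\in s$ and $\dom(g)=p(w)$. Then $\theta$ is an additive homomorphism. By Steps 1 and 2, the points moved by a good frame $m$ are exactly those lying over its domain, and on these $m(\sigma)$ acts as $\bigcup_i\theta(m_{\sigma i,i})$. So $\theta$ induces the given action.

Finally, let $\theta$ be any additive homomorphism inducing the action, and $m$ any frame. Then
\begin{equation}\label{entries}
\begin{gathered}
\theta(m_{11})=\{w: w\text{ is moved by both }m((1\,2\,3))\text{ and }m((1\,4\,5))\},\\
\theta(m_{\sigma1,1})=m(\sigma)\,\theta(m_{11})\qquad(\sigma\in A).
\end{gathered}
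\end{equation}
These formulae determine $\theta$ on all entries of frames. Uniqueness follows by Lemma~\ref{generation}(2).
\end{proof}

\begin{center}{\bf Proof of the Extension Theorem}\end{center}

\begin{proof}
The implications (1)$\Rightarrow$(2)$\Rightarrow$(3) are clear. Assume (3). Proposition~\ref{actions} gives a unique additive $\theta\colon\sB(G)\to I(H)$ that induces the action on $H$. We must show that its image lies in $\sB(H)$.

Let $m$ be a frame. It acts naturally, since the action is induced by $\theta$. The stabilizer of $h\in H$ is $\{\sigma:\ran(h)\in\varphi m(\sigma)\}$, which depends only on $\ran(h)$. Hence the five arrows of a block have distinct ranges. It follows that, for $t=\varphi m(\sigma)$, the open set $t\cap H_o$ is exactly the fixed set of the homeomorphism of $H_o$ defined by $t$. It is therefore also closed, and its complement is compact-open. By \eqref{entries}, $\theta$ sends the entries of $m$ into $\sB(H)$. Now apply Lemma~\ref{generation}(2).
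\end{proof}

We next bring in the operators. For $U\subseteq Z$ and $\sigma\in\Sigma(K)$, let $\rho_U(\sigma)$ send $(z,k)$ to $(z,\sigma k)$ if $z\in U$, and fix it otherwise.

\begin{lemma}\label{proj}
Let $|K|\geq5$. Every $\Sigma(K)$-equivariant homomorphism $e\colon\Alt(K)\to\sW(Z,K)$ is $\rho_U$ for some $U\subseteq Z$.
\end{lemma}
\begin{proof}
By equivariance, $e(\tau)^{-1}\tau$ centralizes the image of $e$. So $\tau\mapsto e(\tau)^{-1}\tau$ is an action that commutes with $e$, and the product of the two permutes the sheets. Apply Lemma~\ref{five}(1) to the alternating group of a five-point subset of $K$. It shows that $e$ agrees on that group with some $\rho_U$. By equivariance, $e$ and $\rho_U$ agree on all $3$-cycles.
\end{proof}

Sorting the arrows of $G_n$ by the index of their range identifies $G_n$ with a set $Z\times[n]$. Left multiplication then embeds $\sF_n(G)$ equivariantly in $\sW(Z,[n])$, and this makes $\sF_n(G)$ a supported group. For compact-open $U\subseteq G_o$, we write $\rho_U$ also for the projection of $\sA_n(G)$ that permutes the $n$ copies of $U$.

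\begin{proposition}\label{full}
Let $5\leq n\leq\infty$. Every equivariant homomorphism $\varphi\colon\sA_n(G)\to\sF_n(H)$ is induced by a unique additive homomorphism $\theta\colon\sB(G)\to\sB(H)$.
\end{proposition}
\begin{proof}
The restrictions of the $\rho_U$ to $\Alt_5$ form a sufficient set of frames of $G_n$. By Lemma~\ref{proj}, they act naturally on $H_n$ through $\varphi$. So $\varphi$ is induced by a unique additive $\Theta\colon\sB(G_n)\to\sB(H_n)$, and uniqueness makes $\Theta$ equivariant.

By Lemma~\ref{proj} and \eqref{entries}, for each $U$ there is a compact-open $V\subseteq H_o$ such that $\Theta(U\times(i,j))=V\times(i,j)$ for $i,j\leq5$. By equivariance this holds for all $i,j$. Hence $\Theta(s\times(1,1))=\theta(s)\times(1,1)$ for an additive homomorphism $\theta$. Multiplying by $\ran(s)\times(i,1)$ and $\dom(s)\times(1,j)$ gives $\Theta(s\times(i,j))=\theta(s)\times(i,j)$. The uniqueness of $\theta$ follows from that of $\Theta$.
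\end{proof}

\subsection{The Recognition Theorem}

We take the three statements in turn. For $K\subseteq[n]$, let $\Gamma_K$ be the subgroup of elements whose support lies in $K$.

\begin{center}{\bf Part 1}\end{center}

The Boolean algebra we need will come from the following classical facts.

\begin{lemma}\label{factors}
Let $M$ be a perfect group and $\bar M$ its quotient by its centre.
\begin{enumerate}
\item The direct factors of $\bar M$ form a Boolean algebra under intersection and product.
\item If $M$ is the product of a normal subgroup and its centralizer, then the image of that subgroup is a direct factor of $\bar M$.
\item Each direct factor $P$ of $\bar M$ is the image of a unique perfect subgroup $\tilde P$ of $M$. This subgroup is normal, and $P\mapsto\tilde P$ preserves inclusions and products.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) If $\bar M=P\times P'=Q\times Q'$, then $\bar M=[\bar M,\bar M]=[P,Q][P,Q'][P',Q][P',Q']$. So $\bar M$ is the direct product of the four intersections. Hence $PQ$ and $P\cap Q=[P,Q]$ are direct factors. Distributivity is the identity $[P,QR]=[P,Q][P,R]$ for normal subgroups.

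(2) The two images commute and generate $\bar M$, so their intersection is central. The centre of $\bar M$ is trivial by Gr\"un's lemma.

(3) The derived subgroup of the preimage of $P$ is perfect and maps onto $P$, and any perfect subgroup mapping onto $P$ equals it. The remaining claims follow from this description and from uniqueness.
\end{proof}

\begin{proposition}\label{cayley}
Let $\Gamma$ be a supported group of degree $n$ satisfying {\rm (R1)} and {\rm (R2)}. Let $K$ be one of six pairwise disjoint non-empty subsets of $[n]$ of the same cardinality. Then, for some set $Z$, there is a $\Sigma(K)$-equivariant homomorphism $\Gamma_K\to\sW(Z,K)$ that preserves supports. In particular, it is injective.
\end{proposition}
\begin{proof}
Identify the union of the six sets with $K\times L$, where $L=[6]$, and identify $K$ with $K\times\{1\}$. We call the sets $K\times\{l\}$ {\em layers}. In $\Gamma\rtimes\Sigma_n$, let the support of $g\tau$ consist of $\supp g$ and the points moved by $\tau$. Under conjugation by $\Sigma_n$, this is again a supported group satisfying (R1). Let $\Delta$ and $\Lambda$ be its subgroups of elements supported in $K\times L$ and in $K$ respectively. We shall construct an action of $\Lambda$.

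\begin{center}{\bf Step 1}\end{center}

For finite $J\subseteq K$ and $\pi\in\Sigma(L)$, let $e_J(\pi)\in\Delta$ be the permutation that sends $(j,l)$ to $(j,\pi l)$ for $j\in J$ and fixes all other points. Write $e_k$ for $e_{\{k\}}$. The group $\Sigma(L)$ acts on $\Delta$ by
$$\pi\cdot x=e_J(\pi)\,x\,e_J(\pi)^{-1},\quad\text{for any $J$ with }\supp x\subseteq J\times L.$$
For $g\in\Lambda$, the element $\pi\cdot g$ depends only on $l=\pi1$; call it $g_l$. By (R1), the map $g\mapsto\hat g=g_1\cdots g_6$ is a homomorphism, and $\Sigma(L)$ fixes each $\hat g$.

Let $\mathcal E$ be the set of homomorphisms $\pi\mapsto\hat g\,e_k(\pi)\,\hat g^{-1}$ from $\Sigma(L)$ to $\Delta$, where $g\in\Lambda$ and $k\in K$. Each $e\in\mathcal E$ satisfies $\pi\cdot e(\tau)=e(\pi\tau\pi^{-1})$. Also $e(\tau)$ is supported in the layers moved by $\tau$, since the other factors of $\hat g$ cancel.

Put $c=(1\,2\,3)\in\Sigma(L)$. We claim that
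\begin{equation}\label{commute}
e(c)f(c)=f(c)e(c)\quad\text{for all }e,f\in\mathcal E.
\end{equation}
After conjugating, we may assume that $e=e_j$ and $f=\hat ge_k\hat g^{-1}$. Since $\hat\tau e_k\hat\tau^{-1}=e_{\tau k}$ for $\tau\in\Sigma(K)$, we may also assume that $g\in\Gamma$. For large $J$, the permutation $e_J(c)$ fixes $\hat g\in\Gamma$ and has $e_j(c)$ and $e_k(c)$ among its cycles. By (R2), $e_j(c)$ commutes with $f(c)e_k(c)^{-1}$, and hence with $f(c)$.

\begin{center}{\bf Step 2}\end{center}

Fix $e\in\mathcal E$, and define automorphisms of $\Delta$ by
$$\alpha(\pi)x=e(\pi)\,x\,e(\pi)^{-1},\qquad\beta(\pi)x=\alpha(\pi)^{-1}(\pi\cdot x).$$
The equivariance of $e$ shows that $\alpha$ and $\beta$ are commuting actions of $\Sigma(L)$, whose product is the given action. If $\pi$ fixes every layer that meets $\supp x$, then $\alpha(\pi)$ and $\beta(\pi)$ both fix $x$.

Among the elements supported in at most three layers, let those fixed by $\beta$ generate the subgroup $P_e$, and let those fixed by $\alpha$ generate $Q_e$. Both subgroups are $\Sigma(L)$-invariant, and $e(\Alt(L))\subseteq P_e$.

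These subgroups commute. Indeed, let $x$ and $y$ be generators of $P_e$ and $Q_e$. As there are six layers, some $\pi\cdot x=\alpha(\pi)x$ has support disjoint from that of $y$, and so commutes with $y$. Applying $\alpha(\pi)^{-1}$ shows that $x$ commutes with $y$.

The key point is that
\begin{equation}\label{split}
f(\Alt(L))\subseteq P_eQ_e\quad\text{for every }f\in\mathcal E.
\end{equation}
Put $a=\alpha(c)$, $b=\beta(c)$, $u=f((1\,2))$ and $v=f(c)$, so that $u^2=v^3=1$ and $uvu=v^{-1}$. The automorphism $ab$ is the action of $c$. It fixes $v$ and sends $u$ to $vuv^{-1}=uv$. By \eqref{commute}, $a$ fixes $v$, and so $a(u)$ inverts $v$. Define
$$p=u\,a(u),\qquad q=a(u)\,ab(u).$$
Both are supported in the first three layers, and $pq=v$. Moreover
$$ab(p)=uv\,a(u)\,v=u\,a(u)=p.$$
Thus $c$ fixes $p$, and hence also $q$.

Let $\Sigma'=\Sigma(\{3,4,5,6\})$. The group $\beta(\Sigma')$ fixes $u$ and commutes with $a$, so it fixes $p$. Since $c$ fixes $p$, the images under $\beta$ of the conjugates of $\Sigma'$ by $c$ and $c^2$ also fix $p$. These three conjugates generate $\Sigma(L)$, so $p\in P_e$. In the same way $a^{-1}(q)=u\,b(u)$ is fixed by $\alpha(\Sigma')$ and by $c$, and therefore by all of $\alpha$. So $q\in Q_e$. We have shown that $f(c)\in P_eQ_e$, and \eqref{split} follows by $\Sigma(L)$-invariance.

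\begin{center}{\bf Step 3}\end{center}

Let $M$ be the subgroup generated by the groups $f(\Alt(L))$ with $f\in\mathcal E$. Let $M_e$ be the normal closure of $e(\Alt(L))$ in $M$. These groups are perfect. Each $\pi\in\Alt(L)$ acts on any given element as conjugation by some $e_J(\pi)\in M$, so the normal subgroups of $M$ are $\Alt(L)$-invariant. By \eqref{split} we have $M\subseteq P_eQ_e$, and hence $M_e\subseteq P_e$.

Let $x=pq\in M$ with $p\in P_e$ and $q\in Q_e$, and let $\pi\in\Alt(L)$. Then
$$(\pi\cdot p)p^{-1}=e(\pi)xe(\pi)^{-1}x^{-1}\in M_e,\qquad(\pi\cdot x)x^{-1}=(\pi\cdot p)p^{-1}\,(\pi\cdot q)q^{-1}.$$
So $(\pi\cdot x)x^{-1}\in M_e(M\cap Q_e)$. The elements $(\pi\cdot x)x^{-1}$ generate $M$, because they include all $f(\pi\tau\pi^{-1}\tau^{-1})$ with $\pi,\tau$ even. Therefore $M=M_e(M\cap Q_e)$. By Lemma~\ref{factors}(2), the image $\bar M_e$ is a direct factor of $\bar M$.

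Write $M_k$ for $M_{e_k}$. If $j\neq k$, then $e_j(\Alt(L))\subseteq Q_{e_k}$. So $M_j$ and $M_k$ commute, and $\bar M_j\cap\bar M_k=1$. If $f\in\mathcal E$ and $J$ is large, then $f(\pi\tau\pi^{-1}\tau^{-1})$ is the commutator of $e_J(\pi)$ and $f(\tau)$. Hence $M_f\subseteq\prod_{j\in J}M_j$.

Let $\mathcal B$ be the generalized Boolean algebra of those direct factors of $\bar M$ that lie in a finite product of the $\bar M_k$. Conjugation by $\hat g$ permutes $\mathcal E$, so by the last paragraph it defines an action of $\Lambda$ on $\mathcal B$. Thus $\Lambda$ acts on the set $Y$ of ultrafilters of $\mathcal B$. Each ultrafilter contains exactly one $\bar M_k$.

\begin{center}{\bf Step 4}\end{center}

For $y\in Y$, define a subgroup of $\Lambda$ by
$$N_y=\{g\in\Lambda: g\text{ centralizes }\tilde P\text{ for some }P\in y\}.$$
If $g$ centralizes $\tilde P$, then so does each $g_l$, because $\tilde P$ is $\Alt(L)$-invariant. Then $\hat g$ fixes every factor below $P$. Hence $N_y$ fixes $y$. Since $\hat hg\hat h^{-1}=hgh^{-1}$ for $g,h\in\Lambda$, we also have $N_{hy}=hN_yh^{-1}$.

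Let $\Lambda$ act on the disjoint union $X$ of the coset spaces $\Lambda/N_y$. Partition $X$ into sets $X_k$, placing the coset $hN_y$ in $X_k$ when $\bar M_k\in hy$. Each $\tau\in\Sigma(K)$ carries $X_k$ to $X_{\tau k}$. We claim that $g\in\Lambda$ fixes $X_k$ pointwise if and only if $k\notin\supp g$.

The first condition says that $g\in N_y$ for every $y$ containing $\bar M_k$. By Lemma~\ref{factors}(3), the factors $P$ for which $g$ centralizes $\tilde P$ form an ideal of $\mathcal B$. So the condition holds exactly when $g$ centralizes $M_k$. If $k\notin\supp g$, then $g\in Q_{e_k}$, and so $g$ does centralize $M_k$. Conversely, if $g$ commutes with $e_k(c)$, then its support is invariant under $e_k(c)$. This support lies in the first layer, so it omits $k$. The claim is proved.

In particular, the stabilizer of $k$ in $\Sigma(K)$ acts trivially on $X_k$. We may therefore identify $X$ with a set $Z\times K$ on which $\Sigma(K)$ permutes the sheets. The action of $\Gamma_K$ is the required homomorphism.
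\end{proof}

\begin{center}{\bf Proof of the Recognition Theorem (1)}\end{center}

\begin{proof}
The group $\sW(Z,[n])$ plainly satisfies (R1), for any $n$. Suppose that $g$ commutes with $\sigma$, and let $c,c'$ be cycles of $\sigma$. Each of the permutations $c$, $c'$ and $gcg^{-1}$ agrees with $\sigma$ on a $\sigma$-invariant set and is trivial elsewhere. Any two such permutations commute, and (R2) follows. In infinite degree an equivariant embedding preserves supports, so both axioms are necessary.

Conversely, choose $K\subseteq[\infty]$ infinite with infinite complement, and a bijection $\iota\colon[\infty]\to K$. Send $g$ to ${}^{\sigma}g$, where $\sigma\in\Sigma_\infty$ agrees with $\iota$ on $\supp g$. This is an isomorphism $\Gamma\to\Gamma_K$ that is equivariant along $\iota$. Now apply Proposition~\ref{cayley}.
\end{proof}

\begin{center}{\bf Part 2}\end{center}

An injective additive homomorphism $\sB(G)\to I(Z)$ embeds $\sF_n(G)$ in $\sW(Z,[n])$. Call a multisection $m$ of degree $3$ in $G_n$ {\em small} if each $m_{ii}$ lies in a single copy of $G_o$. Every multisection of degree $3$ splits into small restrictions.

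\begin{lemma}\label{sandwich}
Let $7\leq n\leq\infty$, and let $\Gamma$ be a $\Sigma_n$-invariant subgroup of $\sW(Z,[n])$ satisfying {\rm (R3)}. There are a Boolean groupoid $G$ and an injective additive homomorphism $\sB(G)\to I(Z)$ such that:
\begin{enumerate}
\item every projection of $\Gamma$ is $\rho_U$ for an idempotent $U$ of $\sB(G)$;
\item every $g\in\Gamma$ whose support omits at least four indices lies in $\sF_n(G)$;
\item the $3$-cycle of every small multisection lies in $\Gamma$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $s\in I(Z)$ and distinct $i,j,k$, let $\gamma_{ijk}(s)$ be the product of the cycles
$$(z,i)\mapsto(sz,j)\mapsto(sz,k)\mapsto(z,i),\qquad z\in\dom(s).$$
Put $T=\{s:\gamma_{123}(s)\in\Gamma\}$. By invariance, the choice of indices is immaterial. By Lemma~\ref{proj}, each projection is $\rho_U$ for some $U$, and clearly $U\in T$.

Let $g\in\Gamma$ be supported in a set $I$, and let $a,b,k,l$ be distinct indices outside $I$. For $i,j\in I$, define $g_{ji}\in I(Z)$ by putting $g_{ji}z=z'$ when $g(z,i)=(z',j)$. We claim that
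\begin{equation}\label{corner}
Vg_{ji}V\in T\quad\text{for every idempotent }V\in T.
\end{equation}
Put $x=g\gamma_{iab}(V)g^{-1}$ and $y=\gamma_{jkl}(V)$. Each cycle of either contains at most one point moved by the other. Hence $xyx^{-1}y^{-1}$ is the product of the $3$-cycles $(w,xw,yw)$ over the points $w$ moved by both. These points are the $(sz,j)$ with $z\in\dom(s)$, where $s=Vg_{ji}V$. The commutator is therefore $\gamma_{akj}(s)$, which proves \eqref{corner}.

Let $\rho_U$ be a projection supplied by (R3) for $g$. Then $g$ commutes with $\rho_{Z\setminus U}((i\,a\,b))$ for each $i\in I$, and fixes sheet $a$ pointwise. So $g$ is trivial outside $U\times I$. In particular, $g_{ji}=Ug_{ji}U\in T$ when $i\neq j$.

We can now check that $T$ is closed under the necessary operations. Let $s,t\in T$, and let $V,V'\in T$ be idempotents.
\begin{itemize}
\item For $g=\gamma_{123}(s)$ we have $g_{13}=s^{-1}$.
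\item For $g=\gamma_{231}(s)\gamma_{123}(t)$ we have $g_{31}=st$.
\item For $g=\gamma_{123}(V')$ we have $Vg_{11}V=V\setminus V'$.
\item If $s$ and $t$ have disjoint domains and disjoint ranges, then $\gamma_{123}(s\cup t)=\gamma_{123}(s)\gamma_{123}(t)$.
\end{itemize}
A compatible union $s\cup t$ is the disjoint union of $s$ and $t(\dom(t)\setminus\dom(s))$. Thus $T$ is a Boolean inverse semigroup, and its inclusion in $I(Z)$ is additive. By Theorem~\ref{stone}(1) we may write $T=\sB(G)$. Statement (1) has been proved, and (2) follows from \eqref{corner} with $V=U$.

For (3), the $3$-cycle of a small multisection consists of the cycles
$$\bigl((s_1z,i_1),(s_2z,i_2),(s_3z,i_3)\bigr),$$
where $s_1,s_2,s_3\in T$ have a common domain. Choose two further indices $a,b$. The three elements $\gamma_{i_\nu ab}(s_\nu^{-1})$ of $\Gamma$ are the values of a frame at the permutations $(\nu\,4\,5)$, $\nu=1,2,3$. These permutations generate $\Alt_5$, and the value of the frame at $(1\,2\,3)$ is the given $3$-cycle.
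\end{proof}

\begin{center}{\bf Proof of the Recognition Theorem (2)}\end{center}

\begin{proof}
If $\Gamma$ is a rook group, part (1) and Lemma~\ref{sandwich} give $\sA_\infty(G)\leq\Gamma\leq\sF_\infty(G)$. Conversely, such a group satisfies (R1) and (R2) by part (1), and (R3) holds with $e=\rho_U$ for $U$ large enough.

By (R3), $\Alt_\infty$ acts trivially on $\sF_\infty(G)/\sA_\infty(G)$. An even permutation can move the support of one element away from that of another, so by (R1) this quotient is abelian. Since $\sA_\infty(G)$ is perfect, it equals $[\Gamma,\Gamma]$. By Proposition~\ref{full}, $\Gamma$ therefore determines $\sB(G)$, and hence $G$, which is the groupoid of ultrafilters of $\sB(G)$.
\end{proof}

\begin{center}{\bf Part 3}\end{center}

In finite degree, Proposition~\ref{cayley} represents only the elements of small support. This turns out to be enough to control conjugation.

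\begin{center}{\bf Proof of the Recognition Theorem (3)}\end{center}

\begin{proof}
The group $\sA_n(G)$ satisfies the three axioms for the reasons given above. It is perfect by Lemma~\ref{generation}, and it is generated by the $3$-cycles of small multisections.

For the converse, apply Proposition~\ref{cayley} with $K=[7]$, which is possible because $n\geq6\cdot7$. We obtain $\psi\colon\Gamma_K\to\sW(Z,K)\subseteq\sW(Z,[n])$. If $|\supp g|\leq7$, choose $\sigma$ with $\sigma(\supp g)\subseteq K$ and put $\bar g=\sigma^{-1}\psi({}^{\sigma}g)\sigma$. Any two choices of $\sigma$ differ on $\supp g$ by an element of $\Sigma(K)$, so $\bar g$ is well defined. The map $g\mapsto\bar g$ is equivariant and preserves supports. It is an injective homomorphism on $\Gamma_I$ whenever $|I|\leq7$.

Apply Lemma~\ref{sandwich} to $\psi(\Gamma_K)$ to obtain $G$. Then $\bar g\in\sF_n(G)$ whenever $|\supp g|\leq3$. Also, for each small multisection $m$ of $G_n$ there is a unique $\lambda(m)\in\Gamma$, supported on at most three points, such that $\overline{\lambda(m)}$ is the $3$-cycle of $m$.

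For an arbitrary multisection $m$ of degree $3$, split it into small restrictions and let $\lambda(m)$ be the product of their values. The factors commute, and the product is unchanged by refining the splitting, since each of these assertions reduces to relations in groups $\Gamma_I$ with $|I|\leq6$. If $|\supp g|\leq3$, then
\begin{equation}\label{conj}
g\lambda(m)g^{-1}=\lambda(\bar gm\bar g^{-1}).
\end{equation}
Indeed, for small $m$ both sides lie in one such $\Gamma_I$ and have the same image. The general case follows by taking products.

By \eqref{conj}, the $\lambda(m)$ generate a normal subgroup $N$ of $\Gamma$. It is $\Sigma_n$-invariant, and it contains the image of every projection by Lemma~\ref{sandwich}(1). So $\Alt_n$ acts trivially on $\Gamma/N$. By (R1), any two of the given generators commute modulo $N$. As $\Gamma$ is perfect, $N=\Gamma$.

Let $\Phi$ be the free group on the set of small multisections. It maps onto $\Gamma$ through $\lambda$, and onto $\sA_n(G)$ by taking $3$-cycles. Let $w\in\Phi$ have images $w'\in\Gamma$ and $w''\in\sA_n(G)$. By \eqref{conj},
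$$w'\lambda(m)w'^{-1}=\lambda(w''mw''^{-1}).$$
Hence, if $m$ and $w''mw''^{-1}$ are both small, then $w'$ commutes with $\lambda(m)$ if and only if $w''$ commutes with the $3$-cycle of $m$. Every multisection of degree $3$ splits into restrictions of this kind. So $w'$ is central if and only if $w''$ is central. The two central quotients are thus the same quotient of $\Phi$, and the identification is equivariant.
\end{proof}

\subsection{The Duality Theorem for Groups}

The following lemma is a variant of known descriptions of morphisms, such as those of \cite{KL}.

\begin{lemma}\label{actors}
Morphisms $H\to G$ correspond bijectively to additive homomorphisms $\sB(G)\to\sB(H)$, and the correspondence respects composition.
\end{lemma}
\begin{proof}
Given a morphism, put $\theta(s)=\{g\cdot x: g\in s,\ x\in H_o,\ p(x)=\dom(g)\}$. This is the image of a continuous section of $\dom$ over $p^{-1}(\dom(s))$, so it is compact-open. Since $(g\cdot x)^{-1}=g^{-1}\cdot\ran(g\cdot x)$, its inverse is $\theta(s^{-1})$, and so it is a bisection. The action laws show that $\theta$ is an additive homomorphism, and that composites of morphisms give composites of homomorphisms.

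Given $\theta$, classical Stone duality provides a proper continuous map $p$ from the open set $\bigcup_U\theta(U)$ to $G_o$, with $p^{-1}(U)=\theta(U)$ for every idempotent $U$. If $\dom(g)=p(\ran(h))$, let $g\cdot h$ be the element of $\theta(s)h$, where $g\in s\in\sB(G)$. Two choices of $s$ have a common restriction containing $g$, so this is well defined. It is a continuous action that commutes with right multiplication. The two constructions are mutually inverse, because $g\cdot h=(g\cdot\ran(h))h$.
\end{proof}

\begin{center}{\bf Proof of the Duality Theorem for Groups}\end{center}

\begin{proof}
By Lemma~\ref{actors} and Proposition~\ref{full}, the functor $\sA_n$ is full and faithful for $5\leq n\leq\infty$. By part (2) of the Recognition Theorem, the essential image of $\sA_\infty$ consists of the perfect rook groups. It remains to exclude $n\leq4$.

Let $\ast$ be the one-point groupoid. The only additive endomorphisms of $\sB(\ast)=\{0,1\}$ are zero and the identity. For $n\leq2$ the group $\sA_n(\ast)$ is trivial, so $\sA_n$ is not faithful. For $n=3$, inversion is an equivariant endomorphism of $\sA_3(\ast)=\Alt_3$, and it is not induced.

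For $n=4$, let $G$ be the group of order $2$. Then $\sA_4(G)=E\rtimes\Alt_4$, where $E$ is the group of subsets of $[4]$ of even size under symmetric difference. There is a $\Sigma_4$-equivariant homomorphism $\nu\colon E\to\Alt_4$ with $\nu(\{i,j\})=(i\,j)(k\,l)$, where $\{k,l\}$ is the complement of $\{i,j\}$. So $v\sigma\mapsto\nu(v)\sigma$ is an equivariant homomorphism $\sA_4(G)\to\sA_4(\ast)$. It is non-trivial on $E$, whereas every induced homomorphism is trivial on $E$.
\end{proof}

\section{Basic properties}

We now read two of the basic properties of a groupoid from its group. Let $\Gamma$ be a perfect rook group of infinite degree. For projections $e$ and $f$, write $e\leq f$ if $f(\tau)e(\sigma)f(\tau)^{-1}=e(\tau\sigma\tau^{-1})$ for all even $\sigma,\tau$. Say that $g\in\Gamma$ is {\em trivial on $e$ at $i$} if it commutes with $e((i\,j\,k))$ for distinct $j,k\notin\supp g\cup\{i\}$.

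\begin{proposition}
Let $\Gamma=\sA_\infty(G)$.
\begin{enumerate}
\item $U\mapsto\rho_U$ is an order isomorphism from the compact-open subsets of $G_o$ onto the projections of $\Gamma$. In particular, $G_o$ is compact if and only if there is a largest projection.
\item $G$ is Hausdorff if and only if, for all $g$, $i$ and $f$, there is a largest projection $e\leq f$ on which $g$ is trivial at $i$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) The projections are the equivariant homomorphisms $\sA_\infty(\ast)\to\Gamma$, so Proposition~\ref{full} gives the bijection. It is immediate that $\rho_U\leq\rho_V$ if and only if $U\subseteq V$.

(2) The element $g$ is trivial on $\rho_U$ at $i$ exactly when $U\times(i,i)\subseteq g$. If $G$ is Hausdorff, then $g\cap(V\times(i,i))$ is compact-open for every compact-open $V$, and the condition follows.

Conversely, let $s\in\sB(G)$. The element $g=\gamma_{214}(\ran(s))\gamma_{123}(s)$ contains $s\times(1,1)$. The condition, with $i=1$ and $f=\rho_{\dom(s)}$, says that the open set $s\cap G_o$ has a largest compact-open subset. So $s\cap G_o$ is compact, and hence closed in the Hausdorff space $s$. It follows that $G_o$ is closed in $G$. As $G_o$ is Hausdorff, so is $G$.
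\end{proof}

Thus the groups in (2) are the ones that correspond to Lawson's Boolean inverse $\wedge$-semigroups.

His Completion Theorem also passes to groups. We recall the result, with the terminology of \cite{Law}. For a pre-Boolean inverse $\wedge$-semigroup $S$, the ultrafilter groupoid $\mathsf G(S)$ is Boolean. The additive homomorphisms from $\sB(\mathsf G(S))$ to a Boolean inverse semigroup $T$ then correspond bijectively to the zero-preserving cover-to-join maps $S\to T$. Proposition~\ref{full} now gives the following.

\begin{corollary}
Let $S$ be a pre-Boolean inverse $\wedge$-semigroup, let $H$ be a Boolean groupoid, and let $5\leq n\leq\infty$. The equivariant homomorphisms $\sA_n(\mathsf G(S))\to\sF_n(H)$ correspond bijectively to the zero-preserving cover-to-join maps $S\to\sB(H)$.
\end{corollary}

\section{Examples}

\subsection{The axioms are independent}

Each of the following is a perfect supported group of infinite degree that satisfies exactly two of the three axioms. Let $P$ be a non-trivial perfect group.

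First, take the semidirect product of $\Alt_\infty$ with the free product of copies of $P$ indexed by $[\infty]$. Axiom (R3) holds and (R1) fails. A reduced word fixed by $\sigma$ involves only indices fixed by $\sigma$, and so commutes with every cycle of $\sigma$. Thus (R2) reduces to the same axiom for $\Alt_\infty$, where it holds.

Second, take $\mathrm{SL}_\infty(\mathbb Z)$, with $\Sigma_\infty$ acting through permutation matrices. Axioms (R1) and (R3) hold. Let $g=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ in blocks of size $3$, which is fixed by $(1\,2\,3)(4\,5\,6)$. Let $C$ be the matrix of $c=(1\,2\,3)$. The upper right block of $g({}^{c}g)^{-1}$ is $1-C$, and $c$ changes it to $C-C^2$. So (R2) fails. It is this axiom that separates rook matrices from matrices over a ring.

Third, take the direct sum of copies of $P$ indexed by $[\infty]$. Axiom (R1) is clear. An element fixed by $\sigma$ is fixed by each of its cycles, so (R2) holds. Inner automorphisms preserve the summands, so (R3) fails.

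\subsection{Thompson's group $V$}

By \cite[Section~4.1]{Law}, Thompson's group $V=G_{2,1}$ is $\sF(G)$, where $G$ is the groupoid of the polycyclic monoid $P_2$. An additive homomorphism $\sB(G)\to I(Z)$ amounts to a strong representation of $P_2$ on a subset $Z_0\subseteq Z$: that is, to two injections of $Z_0$ into itself whose images partition $Z_0$. Lawson observes that strong representations give actions of $V$. We can now say which actions arise.

Since $V$ is simple, $V=\sA(G)$. Every orbit of $G$ is dense in the Cantor set, so any one non-empty frame is sufficient. Proposition~\ref{actions} therefore gives the following.

\begin{corollary}
Fix a copy of $\Alt_5$ in $V$ that permutes five disjoint cylinders by prefix replacement and fixes all other points. An action of $V$ on a set comes from a strong representation of $P_2$ on a subset, with the remaining points fixed, if and only if every orbit of this one subgroup has one or five points.
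\end{corollary}

\subsection{Concluding remarks}

The Recognition Theorem is modelled on the recognition of rings from groups graded by root systems \cite{Shi}. When $G$ is a group, $\sF_n(G)$ is a wreath product, and a precursor in that case is Hall's characterization of wreath products \cite{Hall}. Building a space from a Boolean algebra of subgroups is a technique familiar from \cite{Rubin} and \cite{CRW}. Multisections and the commutator calculus of $3$-cycles are taken from \cite{Nek}. The proof that $\sF_\infty(G)/\sA_\infty(G)$ is abelian is the usual argument for Whitehead's lemma.

In finite degree our description of the homomorphisms is sharp, but our description of the groups may not be. The number $42$ comes from using six layers of seven indices, and we make no claim that it is optimal. We have also not decided whether the passage to central quotients in part (3) of the Recognition Theorem can be avoided.

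\end{document}
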